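\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ldens}{\operatorname{\underline{dens}}}
\newcommand{\lDens}{\operatorname{\underline{Dens}}}
\newcommand{\half}{[0,\infty\mathclose{[}}

\begin{document}

\title{A direct approach to frequently hypercyclic translation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of the theorems of Mangino and Murillo-Arcila
that characterize frequent hypercyclicity of translation semigroups on
weighted spaces of continuous and of integrable functions. The line and
the half-line are treated together, with no reduction to weighted
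shifts. For integrable functions, the difference-set theorem of Bayart
and Ruzsa is replaced by a pigeonhole argument.
\end{abstract}

\section{Introduction and preliminaries}

A $C_0$-semigroup $(T_t)_{t\geq0}$ on a separable Banach space $X$ is
\emph{hypercyclic} if it has a dense orbit. It is \emph{chaotic} if, in
addition, its \emph{periodic points}, the vectors fixed by some $T_t$
with $t>0$, are dense. Write $\mu$ for Lebesgue measure. The \emph{lower
densities} of $E\subseteq\N=\{1,2,\dots\}$ and of a measurable set
$A\subseteq\half$ are
\[
\ldens(E)=\liminf_{N\to\infty}\frac{\#(E\cap[1,N])}{N},\qquad
\lDens(A)=\liminf_{N\to\infty}\frac{\mu(A\cap[0,N])}{N}.
\]
A vector $f$, and with it the semigroup, is \emph{frequently
hypercyclic} if $\{t\geq0:T_tf\in U\}$ has positive lower density
whenever $U\subseteq X$ is open and non-empty. This notion is due to
Bayart and Grivaux \cite{BG} for operators and to Badea and Grivaux
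\cite{BaG} for semigroups.

Following Mangino and Peris \cite{MP}, we say that the semigroup
\emph{satisfies the Frequent Hypercyclicity Criterion} if there are a
dense set $X_0\subseteq X$ and maps $S_t:X_0\to X$, $t>0$, such that for
each $g\in X_0$,
\begin{equation}\label{crit}
T_tS_tg=g,\qquad T_tS_sg=S_{s-t}g\qquad(s>t>0),
\end{equation}
and both $t\mapsto T_tg$ and $t\mapsto S_tg$ are Pettis integrable on
the positive axis. Here a map $v$ is Pettis integrable if $\ell\circ v$
is integrable for all $\ell\in X^*$ and, for each measurable set $E$,
some $h\in X$ satisfies $\ell(h)=\int_E\ell\circ v$ for all
$\ell\in X^*$.

Throughout, $I$ is $\R$ or $\half$, and $\rho$ is an \emph{admissible
weight} on $I$: a positive measurable function with
$\rho(x)\leq ce^{\omega t}\rho(x+t)$ for $x\in I$ and $t\geq0$, where
$c\geq1$ and $\omega\in\R$ are constants. When $I=\half$, we put
$\rho=0$ on the negative axis and identify functions on $\R$ with their
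restrictions to $I$. In both cases, with $K_l=ce^{|\omega|l}$,
\begin{equation}\label{adm}
\rho(x)\leq K_l\,\rho(y)\quad\text{for all real $x,y$ with }
x\leq y\leq x+l.
\end{equation}
In particular, $\rho$ and $1/\rho$ are bounded on compact subsets
of~$I$.

From now on $X$ is one of two spaces. The first is $C_0^\rho(I)$, the
space of continuous $f:I\to\R$ such that $f\rho$ vanishes at infinity,
with $\|f\|=\sup_I|f|\rho$. The second is
$L_r^\rho(I)=L_r(I,\rho\,dx)$, $1\leq r<\infty$. Both are separable, and
compactly supported continuous functions are dense in them. The
operators $T_tf=f(\cdot+t)$ form a $C_0$-semigroup $\mathcal T$ on $X$,
the \emph{translation semigroup} (see \cite{DSW}). By \eqref{adm},
$\|T_t\|\leq K_l$ for $0\leq t\leq l$.

Mangino and Murillo-Arcila characterized frequent hypercyclicity of
$\mathcal T$ in \cite[Theorems 3.2 and 3.9]{MM} for the line, and in
\cite[Theorems 3.6 and 3.10]{MM} for the half-line. Their proofs pass to
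the operator $T_1$ by a theorem of Conejero, M\"uller and Peris
\cite{CMP}. On $C_0^\rho$ they then use the Faber--Schauder basis to
build two quasiconjugacies with a shift indexed by the dyadic rationals,
and they treat this shift by a theorem on weighted pseudo-shifts.

On $L_r^\rho$ they use the criterion of \cite{MP} and the description of
frequently hypercyclic shifts on $\ell_r$ by Bayart and Ruzsa \cite{BR}.
The latter rests on the theorem that, for a set $E$ of positive upper
density, the integers $k$ for which $E\cap(E-k)$ has large upper density
have bounded gaps. The results on shifts have since been extended in
several directions \cite{GE,CGM,MeP}, and the difference-set argument
remains in use \cite[Lemma 2.1]{CDZ}. We know of no other proof of the
semigroup theorems.

In this paper we prove these characterizations, Theorems \ref{c0} and
\ref{lr} below, from the definitions. None of the results just listed is
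used. On $C_0^\rho$ we adapt the scheme of \cite[Section 4]{BR} to
functions; three inequalities around a single tent function yield all
the necessary conditions. On $L_r^\rho$ we thicken a set of visiting
times until it fills about three quarters of a long interval. It then
has a large overlap with \emph{every} short translate of itself, so that
no information on difference sets is needed. Section 2 contains two
lemmas, and the theorems are proved in Section 3.

\section{Sums of translates and sets of positive density}

Fix a sequence $(g_p)_{p\in\N}$ of continuous functions on $\R$, dense
in $X$, with
\[
|g_p|\leq p\,\chi_{[-p,p]}.
\]
One is obtained by inserting enough zero terms into any dense sequence
of compactly supported continuous functions. The first lemma is the
usual construction of a frequently hypercyclic vector \cite{BG,BR},
followed by the passage to real times from \cite[Proposition 2.1]{MP}.

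\begin{lem}\label{sum}
Let $E_p\subseteq\N$, $p\in\N$, be pairwise disjoint sets of positive
lower density such that, for all $p,q$,
\begin{equation}\label{sep}
|m-n|>p+q\qquad(n\in E_p,\ m\in E_q,\ m\neq n).
\end{equation}
For integers $n\geq0$ put
\[
f_n(x)=\sum_{q\geq1}\ \sum_{m\in E_q\setminus\{n\}}g_q\bigl(x-(m-n)\bigr).
\]
The terms of this sum have disjoint supports, and $f_n$ is continuous.
If $f_0\in X$ and $\sup_{n\in E_p}\|f_n\|\to0$ as $p\to\infty$, then
$f_0$ is frequently hypercyclic for~$\mathcal T$.
\end{lem}

\begin{proof}
The intervals $[m-q,m+q]$, $m\in E_q$, $q\in\N$, are pairwise disjoint
and have length at least $2$, so the sums are locally finite. This gives
the first assertion.

Let $U\subseteq X$ be open and non-empty. Since $(s,g)\mapsto T_sg$ is
continuous, there are a non-empty open set $V$ and $0<\eta<1$ with
$T_sV\subseteq U$ for $0\leq s\leq\eta$. We have $T_nf_0=g_p+f_n$ for
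$n\in E_p$, and every tail of $(g_p)$ is dense. Hence, for some $p$,
$T_nf_0\in V$ for all $n\in E_p$. Thus $T_tf_0\in U$ for $t$ in
$E_p+[0,\eta]$, a set of lower density $\eta\ldens(E_p)>0$.
\end{proof}

The second lemma is a real-variable form of an observation of Hindman
\cite{H}: finitely many translates of a set of integers of positive
upper Banach density have a union of upper Banach density close to~$1$.

\begin{lem}\label{thick}
If $\lDens(A)>0$, there is $L>0$ with the following property. For every
$N>0$, the set $A+[0,L]$ has a measurable subset $C$ that lies in an
interval of length $N+L$ and satisfies $\mu(C)\geq3N/4$.
\end{lem}

\begin{proof}
Put $a(l)=\sup_y\mu(A\cap[y,y+l])$ and $\delta=\inf_{l>0}a(l)/l$. Since
$\mu(A\cap[0,N])\leq(N/l+1)a(l)$, we have $\delta\geq\lDens(A)>0$.
Choose $L$ with $\frac34a(L)<\delta L$. Given $N$, the inequality
$a(N)\geq\delta N$ provides a set $B=A\cap[y,y+N]$ with
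\[
L\mu(B)>\tfrac34Na(L).
\]
The continuous function $\phi(x)=\mu(B\cap[x-L,x])$ is at most $a(L)$,
vanishes outside $B+[0,L]$, and has integral $L\mu(B)$. So we can take
$C=\{\phi>0\}$.
\end{proof}

\section{Frequently hypercyclic translation semigroups}

We begin with continuous functions. Write $W_p=[-p,p]\cap\Z\cap I$, and
$[t]$ for the integer part of $t$. On the half-line, condition (d) below
concerns only $m>n$, by our convention on~$\rho$.

\begin{thm}[Mangino and Murillo-Arcila]\label{c0}
Suppose that the admissible weight $\rho$ satisfies
$\sup_{k\in\Z\cap I}\rho(k+1)/\rho(k)<\infty$. For $\mathcal T$ to be
frequently hypercyclic on $C_0^\rho(I)$, it is necessary and sufficient
that there be positive numbers $M(p)\to\infty$ and sets
$E_p\subseteq\N$ such that, for all $p,q\in\N$:
\begin{itemize}
\item[\rm(a)] $\ldens(E_p)>0$;
\item[\rm(b)] $(E_p+W_p)\cap(E_q+W_q)=\emptyset$ if $p\neq q$;
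\item[\rm(c)] $\rho(n)\to0$ as $n\to\infty$ in $E_p$;
\item[\rm(d)] $\rho(m-n)\leq1/(M(p)M(q))$ if $n\in E_p$, $m\in E_q$ and
$m\neq n$.
\end{itemize}
In that case such sets exist for every sequence $(M(p))$ of positive
numbers.
\end{thm}

\begin{proof}
Let $D\geq1$ bound the quotients $\rho(k+1)/\rho(k)$. In both directions
we may assume that
\begin{equation}\label{large}
M(p)>\max\{pK_{2p}D^p,\ 1/\rho(1),\dots,1/\rho(2p)\}\qquad(p\in\N).
\end{equation}
For necessity, which we prove for an arbitrary positive sequence
$(M(p))$, increasing $M(p)$ only strengthens (d). For sufficiency,
passing to a subsequence of the pairs $(E_p,M(p))$ preserves (a)--(d).
By \eqref{large}, $M(p)M(q)\rho(k)>1$ for $k=1,\dots,p+q$. Hence (d)
implies \eqref{sep}.

``$\Rightarrow$'': Let $f$ be frequently hypercyclic. Take a strictly
increasing sequence $a_p\geq K_2M(p)$, and let $U_p$ consist of those
$g\in X$ for which
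\[
|g(1)|>a_p,\qquad \max_{[0,2]}|g|<a_{p+1},\qquad
\sup_{I\setminus[0,2]}|g|\rho<1/a_p.
\]
This set is open and contains a multiple of $\max\{0,1-|x-1|\}$.
Therefore $A_p=\{t\geq1:T_tf\in U_p\}$ has positive lower density, and
so does the set of integers $\{[t]:t\in A_p\}$. Let $E_p$ consist of
every second element of the latter set. Then (a) holds. If
$n=[t]\in E_p$ with $t\in A_p$, then \eqref{adm} gives
\[
a_p\,\rho(n)\leq K_2|f(t+1)|\rho(t+1),
\]
and (c) follows because $f\in C_0^\rho(I)$.

Let also $m=[s]\in E_q$, with $s\in A_q$ and $(m,q)\neq(n,p)$. We claim
that $|s-t|>1$. If $p=q$, this holds because $|m-n|\geq2$. Otherwise, by
symmetry, let $p<q$. Then $|f(s+1)|>a_q\geq a_{p+1}$, whereas
$|f|<a_{p+1}$ on $[t,t+2]$. This proves the claim. In particular
$m\neq n$, so the sets $E_p$ are pairwise disjoint.

To check (d) we may suppose that $m-n\in I$. The point $x=s-t+1$ lies in
$[m-n,m-n+2]$, and by the claim it lies outside $[0,2]$. Hence
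\[
a_q\,\rho(m-n)\leq K_2|f(s+1)|\rho(x)=K_2|T_tf(x)|\rho(x)\leq K_2/a_p.
\]
This gives (d), and therefore \eqref{sep}. As the $E_p$ are disjoint,
(b) follows.

``$\Leftarrow$'': The sets $E_p$ are disjoint by (b) and satisfy
\eqref{sep}. For every integer $k$ with $|k|>q$, \eqref{adm} and
\eqref{large} give
\begin{equation}\label{bump}
\|g_q(\cdot-k)\|\leq qK_{2q}\,\rho(k+q)\leq M(q)\rho(k);
\end{equation}
if $k\notin I$, all three terms are zero. By (c), after removing
finitely many elements from each $E_q$, we have $m>q$ and
$M(q)\rho(m)\leq1/q$ for $m\in E_q$.

Define $f_n$ as in Lemma \ref{sum}. Given $\varepsilon>0$, only finitely
many terms of $f_0$ have norm greater than $\varepsilon$: by
\eqref{bump} there are none with $q>1/\varepsilon$, and by (c) there are
finitely many for each remaining $q$. The supports are compact and
disjoint, so $f_0\in C_0^\rho(I)$. For $n\in E_p$, \eqref{bump} and (d)
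yield
\[
\|f_n\|\leq\sup_{q\geq1}\ \sup_{m\in E_q\setminus\{n\}}M(q)\rho(m-n)
\leq1/M(p).
\]
Thus Lemma \ref{sum} applies.
\end{proof}

We turn to $L_r^\rho(I)$, where $\rho$ is an arbitrary admissible
weight. The main step is the next proposition. Inequality \eqref{row} in
its proof is an integral form of a necessary condition from
\cite{GP,MP}, and the idea of averaging it over the visiting times comes
from \cite{BR}. Lemma \ref{thick} makes the average easy to bound from
below.

\begin{prop}\label{key}
Let $f\in L_r^\rho(I)$ and $R>0$. If the set
\[
A=\Bigl\{t\geq0:\ \|T_tf\|<R,\ \int_t^{t+1}|f(y)|^r\,dy>1\Bigr\}
\]
has positive lower density, then $\int_I\rho<\infty$.
\end{prop}

\begin{proof}
Put $f=0$ outside $I$. Take $L$ from Lemma \ref{thick} and, for
$N\in\N$, a corresponding set $C\subseteq A+[0,L]$. If $x+L\in C$, then
$[x,x+L+1]$ contains an interval $[s,s+1]$ with $s\in A$. Thus
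\[
\chi_C(x+L)\leq\int_0^{L+1}|f(x+y)|^r\,dy\qquad(x\in\R).
\]
For $t\in C$ and $0\leq y\leq L+1$ we have $t+y\in A+[0,2L+1]$, so
$\|T_{t+y}f\|\leq K_{2L+1}R$. By Tonelli's theorem, for $t\in C$,
\begin{equation}\label{row}
\int_I\chi_C(x+t+L)\rho(x)\,dx\leq\int_0^{L+1}\|T_{t+y}f\|^r\,dy\leq R_1,
\end{equation}
where $R_1=(L+1)(K_{2L+1}R)^r$ does not depend on $N$. Integration over
$t\in C$ gives
\begin{equation}\label{avg}
\int_I\mu\bigl(C\cap(C-x-L)\bigr)\rho(x)\,dx\leq R_1(N+L).
\end{equation}
The sets $C$ and $C-x-L$ each have measure at least $3N/4$, and they lie
in a common interval of length $N+2L+|x|$. So their intersection has
measure at least $N/2-2L-|x|$. Divide \eqref{avg} by $N$ and let
$N\to\infty$. Fatou's lemma gives $\frac12\int_I\rho\leq R_1$.
\end{proof}

\begin{rem}
The proposition also gives the difficult implication in the theorem of
Bayart and Ruzsa. Let $\xi$ be frequently hypercyclic for the backward
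shift $B$ on $\ell_r$ with positive weights $(v_k)$, where $v_k/v_{k+1}$
is bounded. Put $\rho(x)=v_{[x]}$ and $f(x)=\xi_{[x]}$. For large $R$,
the integers $n\geq1$ with $\|B^n\xi\|<R/K_1$ and $|\xi_n|^r>2$ have
positive lower density, and $[n,n+\frac12]\subseteq A$ for each of them.
Hence $\sum_kv_k<\infty$.
\end{rem}

\begin{thm}[Mangino and Murillo-Arcila]\label{lr}
For any admissible weight $\rho$ and the translation semigroup
$\mathcal T$ on $L_r^\rho(I)$, these conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $\mathcal T$ is frequently hypercyclic;
\item[\rm(2)] $\sum_{k\in\Z\cap I}\rho(k)<\infty$;
\item[\rm(3)] $\int_I\rho<\infty$;
\item[\rm(4)] $\mathcal T$ is chaotic;
\item[\rm(5)] $\mathcal T$ satisfies the Frequent Hypercyclicity
Criterion.
\end{itemize}
\end{thm}

\begin{proof}
(2)$\Leftrightarrow$(3): By \eqref{adm},
$K_1^{-1}\rho(k)\leq\int_k^{k+1}\rho\leq K_1\rho(k+1)$.

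(1)$\Rightarrow$(3): The set
$U=\{g\in X:\|g\|<R,\ \int_0^1|g|^r>1\}$ is open, and it is non-empty
for large $R$. The set $A$ in Proposition \ref{key} is
$\{t\geq0:T_tf\in U\}$, so the proposition applies to any frequently
hypercyclic $f$.

(3)$\Rightarrow$(1): Put $\tau(N)=\int_{|x|\geq N}\rho$ and choose
integers $N_q>q$ with $\sum_qq^r\tau(N_q)<\infty$. We use a variant of
the sets in \cite[Section 6]{BR}. Let $E_p$ consist of the multiples of
$4N_p$ in the blocks $[4^j,2\cdot4^j]$, where $j$ runs through the
positive odd multiples of $2^p$. For fixed $p$ these blocks grow by a
constant ratio. So, for large $N$, one of them occupies at least a fixed
proportion of $[1,N]$, and $\ldens(E_p)>0$.

Different values of $p$ use different blocks, and points $m,n$ of
different blocks satisfy $|m-n|\geq\frac12\max\{m,n\}$. Hence the $E_p$
are disjoint and, whether or not $p=q$,
\[
|m-n|\geq2\max\{N_p,N_q\}\qquad(n\in E_p,\ m\in E_q,\ m\neq n).
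\]
In particular \eqref{sep} holds. In the notation of Lemma \ref{sum}, the
translates of $g_q$ in $f_0$ are supported in $\{|x|\geq N_q\}$. Those
in $f_n$, $n\in E_p$, are supported in $\{|x|\geq\max\{N_p,N_q\}\}$.
Since the supports are disjoint,
\[
\|f_0\|^r\leq\sum_qq^r\tau(N_q)<\infty,\qquad
\sup_{n\in E_p}\|f_n\|^r\leq\sum_qq^r\tau(\max\{N_p,N_q\}).
\]
The last sum tends to $0$ as $p\to\infty$ by dominated convergence, and
Lemma \ref{sum} gives (1).

The remaining implications use standard periodization and Fubini
arguments, as in \cite[Sections 2 and 3]{MP}.

(3)$\Rightarrow$(4): We have just seen that $\mathcal T$ is hypercyclic.
Let $g$ be continuous with compact support. For large $P$ the periodic
functions $\sum_{k\in\Z}g(\cdot+kP)$ are bounded by $\sup|g|$. As
$P\to\infty$ they tend to $g$ pointwise, hence in $X$ by dominated
convergence.

(4)$\Rightarrow$(3): The open set $U$ above contains a point $f$ of some
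period $P>0$. Then $A\supseteq P\N+[0,\eta]$ for some $\eta>0$, and
Proposition \ref{key} applies. Only the density of the periodic points
was used here.

(3)$\Rightarrow$(5): Let $X_0$ be the dense set of continuous functions
on $\R$ with compact support contained in $I$, and put
$S_tg=g(\cdot-t)$. Then \eqref{crit} holds. Since $\rho\,dx$ is a finite
measure, every $\ell\in X^*$ has the form $\ell(h)=\int_Ihw\rho$ with
$w\rho\in L_1(I)$. For $g\in X_0$, the function $g(x+t)w(x)\rho(x)$ is
therefore integrable on $I\times\R$. By Fubini's theorem,
$t\mapsto g(\cdot+t)$ is Pettis integrable on $\R$: its integral over
$E$ is the function $x\mapsto\int_Eg(x+t)\,dt$, which is bounded and so
belongs to~$X$.

(5)$\Rightarrow$(3): As noted above, it suffices to show that the
periodic points are dense. Let $0\neq\ell\in X^*$ and pick $g\in X_0$
with $\ell(g)\neq0$. Put $v(t)=T_tg$ for $t\geq0$ and $v(t)=S_{-t}g$ for
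$t<0$. By \eqref{crit}, $T_sv(t)=v(s+t)$ for all $s\geq0$ and $t\in\R$.
Choose $0<\eta<1$ with $\int_0^\eta\ell\circ v\neq0$. For $P\in\N$, let
$h_P$ be the Pettis integral of $v$ over $P\Z+[0,\eta]$. This set is
invariant under translation by $P$, so $T_Ph_P=h_P$. Since $\ell\circ v$
is integrable, $\ell(h_P)\to\int_0^\eta\ell\circ v\neq0$ as
$P\to\infty$. Thus no non-zero functional annihilates the linear space
of points with an integer period. By the Hahn--Banach theorem this space
is dense.
\end{proof}

\end{document}
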